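\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{consistency}{Consistency check}

\newcommand\bC{\mathbf{C}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\frakm{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Stable cohomology of complements of Maxwell sets}
\author{Claude}
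\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold asked about the topology of Maxwell sets of simple singularities, and whether the cohomology of their complements stabilizes. We determine all stable rational cohomology groups for both series $A_\mu$ and $D_\mu$ of complex simple singularities. They are pure, and their Poincar\'e series is an explicit infinite product. We also prove integral stabilization for isolated singularities in any number of variables. The computation rests on a cancellation between double residues on two configuration spaces.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Notation and conventions}
Let $f:(\bC^n,0)\to(\bC,0)$ be a germ with an isolated critical point of Milnor number $\mu$. Its order is the largest $N$ with $f\in\frakm^N$. Let $\Omega$ be a sufficiently small ball in the base of a versal deformation of $f$. The \emph{Maxwell set} is the closure of the set of $g\in\Omega$ having two distinct critical points near $0$ with the same value. Write $Y(f)$ for its complement in $\Omega$. Every versal deformation is the product of a miniversal one with a trivial factor, so the homotopy type of $Y(f)$ depends only on $f$. We refer to \cite{AGLV} for the basic facts on versality.

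Suppose $f$ is adjacent to $f'$. By openness of versality, some $g\in\Omega$ has one critical point of type $f'$, all others Morse, and all critical values distinct. Near $g$ the Maxwell set of $f$ is that of $f'$. The inclusion of a small ball around $g$ therefore gives an \emph{adjacency map} $Y(f')\to Y(f)$.

The two infinite series of simple singularities are
\[A_\mu:\ y^{\mu+1} \qquad\text{and}\qquad D_\mu:\ x^2y+y^{\mu-1}.\]
Their miniversal bases $\bC^\mu$ carry contracting $\bC^\times$-actions. So $Y(A_\mu)$ and $Y(D_\mu)$ are homotopy equivalent to complements of algebraic hypersurfaces in $\bC^\mu$, and statements about weights refer to these varieties.

Put $[m]=\{1,\dots,m\}$, and let $\Conf_m(X)$ be the space of $m$ distinct ordered points of $X$. Cohomology has rational coefficients unless we say otherwise. The algebra $O_m=H^*(\Conf_m(\bC))$ is generated by the classes $\omega_{ab}=\frac{1}{2\pi\sqrt{-1}}\,d\log(x_a-x_b)$. It decomposes as $\bigoplus_\pi O_\pi$ over the partitions $\pi$ of $[m]$, where $O_\pi$ is spanned by the products of the $\omega_{ab}$ over the forests whose components are the blocks of $\pi$. The summand $O_\pi$ has dimension $\prod_{\beta\in\pi}(|\beta|-1)!$ and lies in degree
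\[\rho=\rho(\pi)=m-|\pi|,\]
see \cite{OT}. Call $\pi$ \emph{admissible} if it has no singleton blocks. In that case $m\le 2\rho$. Let $\overline{O}_m$ be the sum of the $O_\pi$ over admissible $\pi$.

For $X=\bC$ or $\bC^\times$, let $\Res_{ab}$ be the residue along $x_a=x_b$. It maps $H^*(\Conf_m(X))$ to $H^{*-1}(\Conf_{m-1}(X))$. Define
\begin{equation}\label{DefR}
R(X)=\bigoplus_{m\ge0}\Big(\big(H^*(\Conf_m(X))\otimes\overline{O}_m\big)\cap\bigcap_{a<b}\ker(\Res_{ab}\otimes\Res_{ab})\Big)^{S_m}.
\end{equation}
Its part $R^i(X)$ of total degree $i$ involves only $m\le 2i$.

Finally, with $\mob$ the M\"obius function, define polynomials in $u$ by
\[\alpha_{e,k}=\prod_{j=0}^{k-1}\Big(\sum_{d\mid e}\mob(d)\,u^{e-e/d}-je\,u^e\Big).\]
Put $\alpha^X_{e,k}=\alpha_{e,k}$, except that $\alpha^{\bC^\times}_{1,k}=\alpha_{1,k+1}$.

\subsection{Main theorem statement}
Vassiliev proved that the cohomology of complements of discriminants and of caustics stabilizes under adjacency, and he computed the limits \cite{VasBook}. Those sets are defined by a condition at one point, whereas the Maxwell set compares two points. Arnold's problem 1985-22 in \cite{Arn} asks for the topology of the Maxwell sets of simple singularities, and whether the cohomology rings of their complements stabilize. We give the following answer over the complex numbers.

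\begin{maintheorem}
Let $i\ge0$.
\begin{enumerate}
\item An adjacency map $Y(f')\to Y(f)$ is an isomorphism on integral homology and cohomology in degrees $\le i$ if $f$ and $f'$ have order at least $4i+4$. The same holds if $f=D_\mu$ and $f'=D_{\mu'}$ with $\mu>\mu'\ge 4i+5$.
\item For each $n$, the resulting stable rational cohomology ring for germs of large order in $n$ variables is free graded commutative.
\item If $\mu\ge4i+5$ then
\[H^i(Y(A_\mu))\cong R^i(\bC),\qquad H^i(Y(D_\mu))\cong R^i(\bC^\times)\oplus R^{i-1}(\bC^\times),\]
and both groups are pure of weight $2i$.
\item For $X=\bC$ or $\bC^\times$, the series $\sum_i\dim R^i(X)(-u)^i$ equals
\begin{equation}\label{Product}
\prod_{e\ge1}\ \sum_{k\ge0}\frac{\alpha^X_{e,k}}{e^k\,k!}\sum_{j=0}^k(-1)^{k-j}\binom kj(1-u^{2e})^j\,\alpha_{e,j}.
\end{equation}
\end{enumerate}
\end{maintheorem}

The stable ring in (2) is well defined up to isomorphism because any two germs in $n$ variables occur in the deformation of a germ of sufficiently large order. For $n=1$ it is the stable ring of the series $A_\mu$, so parts (2), (3) and (4) determine that ring completely.

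\begin{remark}
We do not compute the torsion, the products for $D_\mu$, or the degrees of the generators in (2) when $n\ge2$. Arnold's problem also mentions real singularities, which are not treated here.
\end{remark}

\begin{consistency}
The first Betti number of a hypersurface complement in $\bC^\mu$ counts the irreducible components. Both $R^1(\bC)$ and $R^1(\bC^\times)$ are spanned by $1\otimes\omega_{12}$. So the theorem predicts one component for $A_\mu$ and two for $D_\mu$. The second component for $D_\mu$ is the hyperplane $b=0$ in \eqref{DFamily}.
\end{consistency}

\subsection{Proof outline}
We work with compactly supported cohomology on the base $B$ of the deformation. For the series $A_\mu$, with $X=\bC$, the computation is the chain
\begin{equation}\label{Overview}
\begin{aligned}
H^i(Y(A_\mu))^*&\stackrel{\eqref{Duality}}{\cong}H_c^{2\mu-i}(B,\cK_\bQ)\stackrel{\eqref{Degenerate}}{\cong}H_c^{2\mu-i}(B,\gr\cK_\bQ)\\
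&\stackrel{\eqref{Thom}}{\cong}\bigoplus_\pi H_c^{2m-i+\rho}(X_\pi,\cL_{\pi,\bQ})^{\Aut\pi}\stackrel{\eqref{Cokernel}}{\cong}R^i(\bC)^*.
\end{aligned}
\end{equation}

Section \ref{Graphs} constructs the complex $\cK$ out of graphs on critical points. We filter it so that a critical point of Milnor number at least $3$ counts as two points that have collided. Section \ref{Stabilization} compares the graded pieces for different singularities and proves (1) and (2).

For simple singularities the graded pieces are sheaves $\cL_\pi$ on partial compactifications $X_\pi$ of configuration spaces. Section \ref{Residues} shows that all of their compactly supported cohomology comes from the open stratum. Hence it is pure, and in section \ref{Purity} the spectral sequence degenerates. Section \ref{Series} turns the answer into the product \eqref{Product}.

The resolution of Maxwell sets by complexes of connected graphs is due to Vassiliev and Nekrasov. See section 5 of \cite{VasGraphs}, and \cite{Nek} for the singularities $A_\mu$. We know the latter paper only at second hand, and we claim no priority for the resolution or for stabilization along the series $A_\mu$. The proof of (1) follows the strategy of \cite{VasBook}. Sheaf resolutions of this kind, which are forms of the Chevalley complex of a free Lie algebra, appear in \cite{Get}. Degeneration by weights is used for configuration spaces in \cite{Tot}, and the leading terms of section \ref{Residues} are in the spirit of \cite{DK}. Our main contribution is the exactness statement in proposition \ref{Exact}, together with the filtration that makes it applicable. To our knowledge, the purity and the computation in all degrees are new for both series.

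\section{Proof of the main theorem}
\subsection{Resolution by graphs}\label{Graphs}
Here we resolve the constant sheaf on the complement of the Maxwell set and identify the graded pieces of a filtration on the resolution.

Let $\Omega$ be a complex manifold of dimension $N$ parametrizing holomorphic functions $g$ on a manifold $X$. Assume that the family is versal at each critical point, and that the critical locus is proper over $\Omega$ with fibers of bounded finite cardinality.

An \emph{edge} of $g$ is either a pair of distinct critical points with the same value, or a \emph{loop} $\{x,x\}$ at a critical point of Milnor number at least $3$. Let $W\subset\Omega\times\Sym^2X$ be the space of edges, with projection $w:W\to\Omega$.

In a deformation of $A_1$ or $A_2$, distinct critical points have distinct values. Together with semicontinuity of the Milnor number, this shows that $W$ is closed, so $w$ is finite. Every critical point of Milnor number at least $3$ is adjacent to $A_3$, and $y^4-\epsilon y^2$ has two equal critical values. Hence $w(W)$ is the Maxwell set. Let $\iota:Y\to\Omega$ be its complement.

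Let $\cK=\bigwedge^\bullet w_*\bZ$, with differential given by multiplication by the section $1$ of $w_*\bZ$. The stalk $\cK_g$ has a basis, up to sign, indexed by the sets $\Gamma$ of edges of $g$. We view $\Gamma$ as a graph whose vertices are the endpoints of its edges. The differential adds one edge in all possible ways. The germ $\Gamma$ restricts at a nearby point $g'$ to the signed sum of its \emph{lifts}, which are the graphs $\Gamma'$ consisting of one edge of $g'$ near each edge of $\Gamma$.

The stalk $\cK_g$ is acyclic as soon as $g$ has an edge. So $\iota_!\bZ\to\cK$ is a quasi-isomorphism, and Poincar\'e duality gives
\begin{equation}\label{Duality}
H_i(Y;\bZ)=H_c^{2N-i}(\Omega,\cK).
\end{equation}

Suppose $\Gamma$ has $k$ vertices and $\tau$ loops, and a maximal forest in $\Gamma$ has $r$ edges. Put
\[m(\Gamma)=k+\tau,\qquad \rho(\Gamma)=r+\tau.\]
Then $m(\Gamma)-\rho(\Gamma)$ is the number of components.

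\begin{proposition}\label{Monotone}
Neither $m$ nor $\rho$ decreases on adding an edge or on passing to a lift. Adding an edge preserves both exactly when the edge joins two distinct vertices of one component. A lift preserves both exactly when each vertex without a loop has one vertex above it, and each vertex with a loop has above it only the endpoints of the lifted loop.
\end{proposition}
\begin{proof}
The statements about adding an edge follow from the definitions.

Let $\Gamma'$ be a lift. A vertex of $\Gamma$ without a loop has at least one vertex above it. A vertex with a loop has above it either a vertex with a loop, or two vertices joined by the lifted loop. This gives $m(\Gamma')\ge m(\Gamma)$, with the stated case of equality. In that case the components of $\Gamma$ and $\Gamma'$ correspond, so $\rho$ is preserved too.

In general, take the lift of a maximal forest of $\Gamma$ and add the lifted loops that are no longer loops. The added edges are pairwise disjoint and each lies over a vertex, so the result is a forest. Thus $r(\Gamma')\ge r(\Gamma)+\tau(\Gamma)-\tau(\Gamma')$.
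\end{proof}

Consequently the graphs with $m+\rho\ge\nu$ span a subcomplex of sheaves $F^\nu\cK$. We need some notation to describe $\gr\cK$.

For a partition $\pi$ of a finite set, let $G_\pi$ be the complex spanned by the loopless graphs on that set whose components are the blocks of $\pi$. Edges have degree $1$ and anticommute, and the differential adds an edge inside a block. The complex of connected graphs on $p$ vertices has cohomology only in degree $p-1$, where it is free of rank $(p-1)!$ \cite{VasGraphs}. Hence $G_\pi$ has cohomology only in its lowest degree $\rho(\pi)$. Call this group $L_\pi$.

The dual of $L_\pi\otimes\bQ$ is the span of the forests modulo the boundaries of the graphs with one cycle. Those boundaries are Orlik--Solomon relations, so this dual surjects onto $O_\pi$. The dimensions agree, and therefore $L_\pi\otimes\bQ=O_\pi^*$.

Now let $\pi$ be an admissible partition of $[m]$. A \emph{matching} in $\pi$ is a set $M$ of disjoint pairs, each contained in a block. Collapsing the pairs gives a partition $\pi/M$ of $[m]/M$. Embed $G_{\pi/M}[-|M|]$ in $G_\pi$ by replacing each edge with the sum of the edges above it, and then multiplying by the edges of $M$. Call the image $G_{\pi,M}$ and its cohomology $L_{\pi,M}\subset L_\pi$. These subgroups grow when $M$ shrinks.

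The transpose of the embedding contracts $M$ in a forest containing $M$ and kills all other forests. This is the iterated residue $\Res_M:O_\pi\to O_{\pi/M}$. Hence
\begin{equation}\label{ResidueImage}
L_{\pi,M}\otimes\bQ=\Res_M^*(O_{\pi/M}^*).
\end{equation}

Let $X_\pi\subset X^m$ be the open set of $x$ for which $M(x)=\{\{a,b\}: a\ne b,\ x_a=x_b\}$ is a matching in $\pi$. On $X_\pi$, let $\cG_\pi$ be the subcomplex of the constant complex $G_\pi$ with stalks $G_{\pi,M(x)}$. Its only cohomology sheaf $\cL_\pi$ lies in degree $\rho$ and has stalks $L_{\pi,M(x)}$. We use the same names for the pullbacks to
\[\Omega_\pi=\{(g,x)\in\Omega\times X_\pi:\{x_a,x_b\}\text{ is an edge of $g$ for all $a\ne b$ in one block}\}.\]
Let $p_\pi:\Omega_\pi\to\Omega$ be the projection, and let $\Aut\pi\subset S_m$ be the stabilizer of $\pi$.

\begin{proposition}\label{Graded}
With the sum taken over isomorphism classes of admissible partitions, including the empty one,
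\begin{equation}\label{GradedFormula}
\gr\cK\cong\bigoplus_\pi(p_{\pi!}\cG_\pi)^{\Aut\pi}\simeq\bigoplus_\pi(p_{\pi!}\cL_\pi)^{\Aut\pi}[-\rho].
\end{equation}
\end{proposition}
\begin{proof}
Let $\Gamma$ be a graph of $g$. List its vertices, repeating each vertex that has a loop. The components of $\Gamma$ give an admissible partition $\pi$ of the list. This produces a point $(g,x)\in\Omega_\pi$, well defined up to $\Aut\pi$.

Removing loops identifies the graphs producing a given orbit with the basis of $G_{\pi/M(x)}$. The stabilizer of $(g,x)$ is generated by the transpositions of the pairs in $M(x)$, and it acts trivially on $G_{\pi,M(x)}$. So the first two terms of \eqref{GradedFormula} have the same stalks, and taking invariants commutes with taking cohomology.

By proposition \ref{Monotone} the differentials agree. By the same proposition, the lifts of $\Gamma$ that survive in $\gr\cK$ are obtained by choosing a point $(g',x')\in\Omega_\pi$ near $(g,x)$ and then lifting each edge from $[m]/M(x)$ to $[m]/M(x')$. Their sum, for a given $x'$, is the image of $\Gamma$ under $G_{\pi,M(x)}\subset G_{\pi,M(x')}$. Thus the identification of stalks takes local sections to local sections.
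\end{proof}

\subsection{Stabilization}\label{Stabilization}
This section shows that the graded pieces with small $\rho$ do not depend on the singularity, while those with large $\rho$ do not affect low degrees.

By finite determinacy we may take $f$ to be a polynomial. Let $V$ be the space of polynomials of degree at most $d$, where $d\ge\max(\deg f,4\mu)$. A small ball $\Omega\subset V$ around $f$ is the base of a versal deformation. Let $X$ be a small ball around $0\in\bC^n$.

The jets in $\frakm^2/\frakm^4$ of critical points of Milnor number at least $3$ form a proper closed algebraic cone. Stratify it by smooth cones $\sigma$, using iterated singular loci. Then stratify $\Omega_\pi$ by the matching $M=M(x)$ and by the strata $\sigma_v$ containing the jets at the collided points $v\in M$.

Let $Z\subset\Omega\times\Conf_k(X)$ be one such stratum, where $k=m-|M|$. It is empty unless $k\le\mu$, so assume this. For $x\in\Conf_k(\bC^n)$, let $\ell_x:V\to E$ record the $3$-jets at the collided points and the $1$-jets at the other points. This map is surjective by Hermite interpolation. We have
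\[Z=\{(g,x):\ell_x(g)\in\Lambda\}.\]
Here $\Lambda\subset E$ is the smooth cone on which the first derivatives vanish, the values agree along each block, and the higher jets lie in the $\sigma_v$. So $Z$ is a complex manifold, and
\begin{equation}\label{DimZ}
\dim Z=N-(\rho-|M|)-\sum_{v\in M}\codim\sigma_v\le N-\rho.
\end{equation}

\begin{proposition}\label{Local}
Let $h\in\Omega$ have a critical point $z$ at which $h-h(z)$ has order at least $2m$. Suppose that its other critical points are Morse and that all critical values are distinct. Let $Z_\delta$ be the part of $Z$ over the open ball of radius $\delta$ around $h$. Then for small $\delta$ the map
\[q:Z_\delta\to\Conf_k(\bC^n)\times\Lambda,\qquad (g,x)\mapsto(x,\ell_x(g)),\]
is a homotopy equivalence.
\end{proposition}
\begin{proof}
Adding constants preserves $\Lambda$, so we may normalize $z=0$ and $h(z)=0$. Let $Q_\epsilon$ be the space of configurations in the ball of radius $\epsilon$, and let $Z_{\delta,\epsilon}$ be the part of $Z_\delta$ over $Q_\epsilon$.

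Each monomial of $h$ has at least $2m$ factors that are coordinate functions. Assign four of them to each collided point and two to each other point. Translate each assigned factor so that it vanishes at its point. This gives $h_x\in V$ with $\ell_x(h_x)=0$, and $h_x\to h$ as $x\to0$. So for $\epsilon$ small relative to $\delta$, and $x\in Q_\epsilon$, the image under $\ell_x$ of the $\delta$-ball is an open convex set containing $0$.

For such $\epsilon$, the image $q(Z_{\delta,\epsilon})$ is an open subset of $Q_\epsilon\times\Lambda$ meeting each ray of $\Lambda$ in a nonempty initial interval. Radial scaling shows that its inclusion is a homotopy equivalence. Over this image $Z_{\delta,\epsilon}$ is an open subset of an affine bundle with nonempty convex fibers. Hence $q$ restricts to a homotopy equivalence on $Z_{\delta,\epsilon}$.

By the hypothesis on the other critical points, all edges of $g$ approach $z$ as $g\to h$. We can therefore choose $\delta,\epsilon,\delta',\epsilon'$ successively small so that
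\[Z_{\delta',\epsilon'}\subset Z_{\delta'}\subset Z_{\delta,\epsilon}\subset Z_\delta.\]
The composite of the first two inclusions is a homotopy equivalence by the previous paragraph. The composite of the last two is one for small $\delta$, by semialgebraic triviality of the function $|g-h|$ on $Z$ (theorem 9.3.2 of \cite{BCR}). Therefore all three inclusions are homotopy equivalences.
\end{proof}

The germ $D_\mu$ has order $3$ and needs a variant of this. Use the versal family
\begin{equation}\label{DFamily}
x^2y+2bx+P(y)=y\,(x+b/y)^2+P(y)-b^2/y,
\end{equation}
with $b$ near $0$, and $P$ near $y^{\mu-1}$ of degree at most $4\mu$. When $b=0$ the critical points $(\pm\sqrt{-P'(0)},0)$ have the same value, so this hyperplane lies in the Maxwell set. We remove it from $\Omega$. When $b\ne0$ all critical points have $y\ne0$. They correspond, with the same values and Milnor numbers, to the critical points of $P(y)+c/y$ on a punctured disc $X$, where $c=-b^2$.

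Let $V$ be the space of pairs $(c,P)$. Append the coordinate $c$ to $\ell_x$, and replace $\Lambda$ by the cone $\bC^\times\times\Lambda$. Then $\ell_x$ is surjective for $x\in\Conf_k(\bC^\times)$, and \eqref{DimZ} holds. A member of \eqref{DFamily} with a point of type $D_{\mu'}$ has $b=0$, and $P-P(0)$ has order $\mu'-1$. If $\mu'-1\ge2m$, the proof of proposition \ref{Local} applies to $h=(0,P)$, with punctured discs in place of balls and with target $\Conf_k(\bC^\times)\times\bC^\times\times\Lambda$. Pulling back along the double cover $c=-b^2$ of $\bC^\times$ gives the same conclusion for the family \eqref{DFamily}.

\begin{proposition}\label{Stable}
Part (1) of the main theorem holds.
\end{proposition}
\begin{proof}
Let $\Omega'\subset\Omega$ be the small neighborhood defining the adjacency map. By \eqref{Duality}, it suffices to show that the cone of
\begin{equation}\label{Extension}
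R\Gamma_c(\Omega',\cK)\to R\Gamma_c(\Omega,\cK)
\end{equation}
has no cohomology in degrees $\ge2N-i-1$.

By proposition \ref{Graded}, $\cK$ is a finite iterated extension of complexes attached to the strata $Z$. Each is the direct image with proper supports of a local system, placed in degree $\rho$, on the quotient of $Z$ by a freely acting subgroup of $S_k$. We check the claim for each of them.

If $\rho\ge i+2$, then by \eqref{DimZ} both sides of \eqref{Extension} vanish in degrees greater than $2N-\rho$, hence in degrees $\ge 2N-i-1$.

If $\rho\le i+1$, then $2m\le4i+4$. Proposition \ref{Local} applies at the centers of both $\Omega$ and $\Omega'$, with the same map $q$. So the inclusion of $Z|_{\Omega'}$ into $Z$ is a homotopy equivalence, and so is the inclusion of their quotients. By Poincar\'e duality with local coefficients, the cone is acyclic.

The statement for cohomology follows by universal coefficients.
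\end{proof}

\begin{proposition}\label{Free}
Part (2) of the main theorem holds.
\end{proposition}
\begin{proof}
Take $f$ of order at least $8i+8$. Translating factors as above gives a small deformation with two critical points $f_1,f_2$ of order at least $4i+4$. By openness of versality, the nearby family is a product of versal deformations of the separate critical points. So we may assume that the others are Morse and that all critical values are distinct.

A small neighborhood of this function gives a map $Y(f_1)\times Y(f_2)\to Y(f)$ whose restrictions to the two factors are adjacency maps. By proposition \ref{Stable}, the connected algebra $H^*(Y(f))$ acquires, in degrees $\le i$, a multiplicative coproduct
\[\xi\mapsto\xi\otimes1+1\otimes\xi+(\text{terms of positive degree in both factors}).\]
Hopf's argument (theorem 3C.4 of \cite{Hat}) proceeds by degree and does not use coassociativity. It shows that a minimal set of generators satisfies no relations in degrees $\le i$ other than graded commutativity.
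\end{proof}

\subsection{Double residues}\label{Residues}
From now on $X=\bC$ or $\bC^\times$, and all sheaves and groups are tensored with $\bQ$. The aim of this section is to compute $H_c^*(X_\pi,\cL_\pi)$.

Fix an admissible partition $\pi$ of $[m]$. Put $U=H_*(\Conf_m(X))$. For a matching $M$ in $\pi$, let $U_M\subset U$ be the image of
\[\Res_M^*:H_{*-|M|}(\Conf_{[m]/M}(X))\to U.\]
Like $L_{\pi,M}$, the space $U_M$ grows when $M$ shrinks.

\begin{proposition}\label{Exact}
The maps $\Res_M^*$ are injective. The complex
\begin{equation}\label{Cube}
\cdots\to\bigoplus_{|M|=2}U_M\otimes L_{\pi,M}\to\bigoplus_{|M|=1}U_M\otimes L_{\pi,M}\to U\otimes L_\pi,
\end{equation}
whose differentials are alternating sums of inclusions, is exact except at its last term.
\end{proposition}
\begin{proof}
We use a basis of $O_m$ that is compatible with residues. A \emph{path forest} is a partition of $[m]$ in which each block is written as a word $a_0a_1\cdots a_p$ beginning with its least element. To it we attach the product over the blocks of the forms $\omega_{a_0a_1}\omega_{a_1a_2}\cdots\omega_{a_{p-1}a_p}$. The iterated residue that merges $a_1,a_2,\dots$ into $a_0$, in this order, detects exactly one word on the given block. So these forms are independent, and by counting they are a basis.

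For $X=\bC^\times$, we get a basis of $H^*(\Conf_m(X))$ by adding a letter $0$ with $x_0=0$. This letter belongs to no matching.

The map $\Res_M$ kills a path forest unless every pair of $M$ consists of adjacent letters. In that case it contracts the pairs, up to sign. Thus $\Res_M^*$ sends the dual basis vector of a path forest on $[m]/M$ to a signed sum over its \emph{expansions}. An expansion writes out each pair of $M$ in either order, except that the least letter of a block must stay first. Different path forests have disjoint nonempty sets of expansions, so $\Res_M^*$ is injective. By \eqref{ResidueImage}, this describes bases of both $U_M$ and $L_{\pi,M}$.

We choose leading terms differently in the two tensor factors. Consider a pair of adjacent letters $a_s,a_{s+1}$ in a word.
\begin{itemize}
\item In the first factor, call the pair \emph{good} if $a_s<a_{s+1}$.
\item In the second factor, call it \emph{good} if $s$ is even and $a_s<a_{s+1}$, or if $s$ is odd and $a_s>a_{s+1}$.
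\end{itemize}
The pair with $s=0$ is good in both cases. So each path forest on $[m]/M$ has exactly one expansion in which all pairs of $M$ are good.

Order path forests first by their partitions, in any way, and then lexicographically. In the first factor compare letters in the usual order. In the second factor use the usual order at even positions of a word and the reverse order at odd positions. In either factor, the least expansion is the one in which all pairs are good. Order the basis vectors $(v,v')$ of $U\otimes L_\pi$ lexicographically, and call the least basis vector occurring in an element its leading term.

Let $C(v,v')$ be the set of pairs in $[m]$ that are adjacent and good in both $v$ and $v'$. The basis of $U_M\otimes L_{\pi,M}$ described above has distinct leading terms. They are exactly the $(v,v')$ with $M\subset C(v,v')$.

We claim that $C(v,v')$ is a matching in $\pi$. Its pairs lie in blocks of $\pi$ because they are adjacent in $v'$. Suppose it contains two different pairs $\{a,b\}$ and $\{b,c\}$. Then $a$ and $c$ are the two neighbors of $b$ in both $v$ and $v'$. Goodness in $v$ says that $b$ lies numerically between $a$ and $c$. Goodness in $v'$ says that $b$ is larger than both or smaller than both. This is a contradiction.

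Filter \eqref{Cube} by leading terms. By the claim, every subset of $C(v,v')$ is a matching in $\pi$. So the graded piece indexed by $(v,v')$ is the augmented chain complex of the simplex with vertex set $C(v,v')$. It is acyclic unless $C(v,v')$ is empty, in which case it is concentrated in the last term.
\end{proof}

\begin{proposition}\label{OpenStratum}
Extension by zero from $\Conf_m(X)$ induces an isomorphism
\begin{equation}\label{Cokernel}
(U\otimes L_\pi)\Big/\sum_{|M|=1}U_M\otimes L_{\pi,M}\ \xrightarrow{\ \sim\ }\ H_c^{2m-*}(X_\pi,\cL_\pi),
\end{equation}
where $*$ is the degree in $U$.
\end{proposition}
\begin{proof}
The diagonals form a normal crossings divisor in $X_\pi$, with strata $\Conf_{[m]/M}(X)$. The spectral sequence of this stratification begins with
\[\bigoplus_M H_c^*(\Conf_{[m]/M}(X))\otimes L_{\pi,M}.\]
The sheaf $\cL_\pi$ is a subsheaf of a constant sheaf. So the first differential is the boundary map between adjacent strata, tensored with the inclusion of stalks. Under Poincar\'e duality the boundary map is the transpose of the residue, and residues along different pairs anticommute. Hence the first page is the complex \eqref{Cube}. By proposition \ref{Exact}, the second page is concentrated at $M=\emptyset$.
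\end{proof}

The dual of the left side of \eqref{Cokernel} is the common kernel of the double residues on $H^*(\Conf_m(X))\otimes O_\pi$. For a fixed pair $\{a,b\}$, the residue $\Res_{ab}$ maps different summands $O_\pi$ into different summands of $O_{m-1}$. Summing over $\pi$ and taking invariants therefore gives the space $R(X)$ of \eqref{DefR}.

\subsection{Purity}\label{Purity}
We now prove that the spectral sequence of $F^\bullet\cK$ degenerates in the stable range for simple singularities.

Apply section \ref{Graphs} with $\Omega$ replaced by one of the following varieties $B$ of dimension $\mu$, and write $B_\pi$ for $\Omega_\pi$.
\begin{itemize}
\item For $A_\mu$, take the functions $y^{\mu+1}+P(y)$ on $X=\bC$, with $\deg P\le\mu-1$. Let $B_0$ be a point.
\item For $D_\mu$, take the pairs $(b,P)$ with $b\ne0$ and $\deg P\le\mu-2$, giving the functions $y^{\mu-1}+P(y)-b^2/y$ on $X=\bC^\times$. Let $B_0=\bC^\times$, with coordinate $b$.
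\end{itemize}
By the contracting action and \eqref{DFamily}, the complement of the Maxwell set in $B$ is the algebraic model of $Y(A_\mu)$ or $Y(D_\mu)$.

\begin{proposition}\label{Pure}
Part (3) of the main theorem holds.
\end{proposition}
\begin{proof}
Let $E_\pi^j$ be $H_c^{2\mu-j}$ of the summand of \eqref{GradedFormula} indexed by $\pi$.

First suppose $\rho\ge i+2$. For a simple singularity, the map $\bC^\mu\to\Sym^\mu\bC$ that records the critical values with multiplicity is finite \cite{Loo}. A function in the image of $B_\pi$ has at most $\mu-\rho$ distinct critical values, and $p_\pi$ has finite fibers. So $\dim B_\pi\le\mu-\rho$. It follows that $E_\pi^j=0$ for $j<\rho$, and in particular for $j\le i+1$.

Next suppose $\rho\le i+1$, so that $2m\le\mu-1$. For $x\in X_\pi$, the pair $(g,x)$ lies in $B_\pi$ exactly when $g$ is congruent to a constant modulo $\prod_{a\in\beta}(y-x_a)^2$ for each block $\beta$. This holds at the collisions too, where the condition reads $g'=g''=g'''=0$. The polynomials $P$ surject onto the functions modulo $\prod_{a\in[m]}(y-x_a)^2$. So these are $2m-|\pi|$ independent affine conditions on $P$. Hence $B_\pi$ is an affine bundle over $B_0\times X_\pi$ and has dimension $\mu-\rho$. This gives
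\begin{equation}\label{Thom}
E_\pi^j\cong\bigoplus_{s+a+\rho=j}H_s(B_0)\otimes H_c^{2m-a}(X_\pi,\cL_\pi)^{\Aut\pi}.
\end{equation}

Let $B_\pi^\circ$ be the part of $B_\pi$ over $\Conf_m(X)$. By proposition \ref{OpenStratum}, the inclusion of the subcomplex of loopless graphs induces a surjection
\begin{equation}\label{Surjection}
\big(H_c^{2\mu-j-\rho}(B_\pi^\circ)\otimes L_\pi\big)^{\Aut\pi}\to E_\pi^j.
\end{equation}
The variety $B_\pi^\circ$ is an affine bundle over the complement of a hyperplane arrangement. Its cohomology is generated by logarithmic $1$-forms, so $H^{j-\rho}(B_\pi^\circ)$ is pure of weight $2(j-\rho)$. By duality, the source of \eqref{Surjection} is pure of weight $2(\mu-\rho)-2(j-\rho)=2(\mu-j)$.

We check that the spectral sequence respects weights. The sheaf $\cK^p$ is the sign isotypic part of the direct image of the constant sheaf on the $p$-fold fiber power of $W$ over $B$. Its subsheaf $F^\nu\cK^p$ is obtained by extension by zero from the locus where $m+\rho\ge\nu$. That locus is constructible over $\bQ$, and it is open by proposition \ref{Monotone}. So the filtered complex has an $\ell$-adic counterpart over $\bQ$. The same holds for the loopless subcomplex of $\gr\cK$, which comes from the constant complexes $G_\pi$ on the varieties $B_\pi^\circ$. Thus the differentials and the map \eqref{Surjection} are Galois equivariant after tensoring with $\bQ_\ell$.

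We have shown that $\bigoplus_\pi E_\pi^j$ is pure of weight $2(\mu-j)$ for all $j\le i+1$. Differentials change $j$ by one. So all differentials into or out of the terms with $j=i$ vanish, and
\begin{equation}\label{Degenerate}
H_c^{2\mu-i}(B,\cK)\cong\bigoplus_\pi E_\pi^i
\end{equation}
is pure of weight $2(\mu-i)$. By duality, $H^i$ of the complement of the Maxwell set is pure of weight $2i$. By \eqref{Thom} and \eqref{Cokernel}, it is isomorphic to $\bigoplus_s H^s(B_0)\otimes R^{i-s}(X)$.
\end{proof}

\subsection{The Poincar\'e series}\label{Series}
It remains to take the Euler characteristic of the resolution \eqref{Cube}.

For a permutation $s$ acting on a graded space $H$, write $\tr(s,H)=\sum_i\tr(s|H^i)(-u)^i$. Suppose $s\in S_k$ has $k_e$ cycles of length $e$. Lehrer's character formula \cite{Leh} states that
\begin{equation}\label{Lehrer}
\tr(s,O_k)=\prod_e\alpha_{e,k_e}.
\end{equation}
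The space $\Conf_k(\bC^\times)$ is equivariantly homotopy equivalent to $\Conf_{k+1}(\bC)$, with one additional fixed letter. So for both choices of $X$ we have $\tr(s,H^*(\Conf_k(X)))=\prod_e\alpha^X_{e,k_e}$.

\begin{proposition}\label{Count}
Part (4) of the main theorem holds.
\end{proposition}
\begin{proof}
Sum \eqref{Cube} over all admissible partitions of $[m]$, dualize, and take $S_m$-invariants.

A matching with $\tau$ pairs gives a set of $k=m-\tau$ points, with a subset $T$ of $\tau$ collided points. The partitions $\pi/M$ run over all partitions of this set whose singletons lie in $T$. Let $O_{k,T}$ be the sum of the corresponding summands of $O_k$. The transposition of a pair of $M$ acts trivially on $\Conf_{[m]/M}(X)$ and on $L_{\pi,M}$. Permutations of the pairs act on $L_{\pi,M}$ with an additional sign, since edges anticommute. So the term with $\tau$ pairs is
\[\big(H^*(\Conf_k(X))\otimes O_{k,T}\otimes\sgn_T\big)^{S_{k-\tau}\times S_\tau},\]
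with its degree raised by $2\tau$.

For an $s$-stable set $T$, let $c(T)$ be the number of cycles of $s$ in $T$. Then $(-1)^\tau\sgn(s|_T)=(-1)^{c(T)}$. Proposition \ref{Exact} and averaging over the group show that $\sum_i\dim R^i(X)(-u)^i$ equals
\[\sum_{k\ge0}\frac1{k!}\sum_{s\in S_k}\tr(s,H^*(\Conf_k(X)))\sum_{T=sT}(-1)^{c(T)}u^{2|T|}\tr(s,O_{k,T}).\]
The term indexed by $k$ has no powers of $u$ below $k/2$, so the sum converges as a formal series.

Inclusion and exclusion on the singletons outside $T$ gives
\[\tr(s,O_{k,T})=\sum_{\substack{J=sJ\\ J\cap T=\emptyset}}(-1)^{c(J)}\tr(s,O_{[k]\setminus J}).\]
A cycle of length $e$ inside $J$ contributes $-1$. A cycle outside $J$ may or may not lie in $T$, and so contributes $1-u^{2e}$. If $j$ of the $k_e$ cycles of length $e$ lie outside $J$, they contribute the further factor $\alpha_{e,j}$ by \eqref{Lehrer}. There are $k!/\prod_e e^{k_e}k_e!$ permutations of each cycle type, so the sum factors over $e$ into \eqref{Product}.
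\end{proof}

\begin{example}
Expanding \eqref{Product} gives the following stable Betti numbers.
\[\begin{array}{c|ccccccc}
i&0&1&2&3&4&5&6\\\hline
A_\mu&1&1&0&0&1&7&27\\
D_\mu&1&2&2&3&8&28&99
\end{array}\]
So the stable rational cohomology ring of $Y(A_\mu)$ is free on one generator of degree $1$, one of degree $4$, six of degree $5$, twenty-one of degree $6$, and further generators in higher degrees.

Degree $2$ shows the first instance of the cancellation. For $X=\bC$ the only invariant candidate in \eqref{DefR} is $\omega_{12}\otimes\omega_{12}$, and its double residue is nonzero. Geometrically, it cancels against the degree $3$ class that links the codimension $2$ stratum $A_3$. For $X=\bC^\times$ there is also the class $(\omega_{01}+\omega_{02})\otimes\omega_{12}$, whose double residue vanishes. It spans $R^2(\bC^\times)$, and together with $R^1(\bC^\times)$ it accounts for $H^2(Y(D_\mu))$.
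\end{example}

\begin{thebibliography}{AGLV}

\bibitem[Arn]{Arn} V.~I. Arnold, \emph{Arnold's Problems}, Springer, Berlin, and PHASIS, Moscow, 2004.

\bibitem[AGLV]{AGLV} V.~I. Arnold, V.~V. Goryunov, O.~V. Lyashko, and V.~A. Vassiliev, \emph{Singularity Theory I}, Encyclopaedia of Mathematical Sciences 6, Springer, 1993.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[DK]{DK} V.~Dotsenko and A.~Khoroshkin, Gr\"obner bases for operads, \emph{Duke Math. J.} 153 (2010), 363--396.

\bibitem[Get]{Get} E.~Getzler, Resolving mixed Hodge modules on configuration spaces, \emph{Duke Math. J.} 96 (1999), 175--203.

\bibitem[Hat]{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Leh]{Leh} G.~I. Lehrer, On the Poincar\'e series associated with Coxeter group actions on complements of hyperplanes, \emph{J. London Math. Soc.} 36 (1987), 275--294.

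\bibitem[Loo]{Loo} E.~Looijenga, The complement of the bifurcation variety of a simple singularity, \emph{Invent. Math.} 23 (1974), 105--116.

\bibitem[Nek]{Nek} N.~A. Nekrasov, On the cohomology of the complement of the bifurcation diagram of the singularity $A_\mu$, \emph{Funct. Anal. Appl.} 27 (1993), 245--250.

\bibitem[OT]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem[Tot]{Tot} B.~Totaro, Configuration spaces of algebraic varieties, \emph{Topology} 35 (1996), 1057--1067.

\bibitem[Vas93]{VasGraphs} V.~A. Vassiliev, Complexes of connected graphs, in \emph{The Gelfand Mathematical Seminars 1990--1992}, Birkh\"auser, 1993, 223--235; arXiv:1409.5999.

\bibitem[Vas94]{VasBook} V.~A. Vassiliev, \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}, revised edition, Translations of Mathematical Monographs 98, American Mathematical Society, 1994.

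\end{thebibliography}

\end{document}
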